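\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WO}{\mathring{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Dirichlet problem with growing drift]
{On the Dirichlet problem with growing drift in unbounded domains:
the sharp range of $W^{2}_{p}$ solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nondivergence form elliptic and parabolic equations in
unbounded $C^{2}$ domains, with a drift that may grow linearly, also on
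the boundary. If the outer normal component of the drift is bounded from
below, the Dirichlet problem is uniquely solvable in unweighted
$W^{2}_{p}$ for $1<p\leq2$. This range is sharp: for $p>2$, solutions of
elliptic equations with Lipschitz coefficients have $1+2/p$ derivatives
in $L_{p}$ and, in general, no more. A two-sided bound on the normal
component gives solvability in $W^{2}_{p}$ for all $p\in(1,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Dirichlet problem for elliptic and parabolic
equations whose drift is unbounded on the boundary of the domain. We ask
when the second derivatives of solutions are in $L_{p}$ with respect to
Lebesgue measure. The answer is already visible in the following model
case. Let $G\subset\bR^{d}$ be a uniformly $C^{2}$ domain with outer unit
normal $n$, and consider the problem
\begin{equation}\label{1.1}
\lambda u-\Delta u-b^{i}D_{i}u=f\quad\text{in }G,\qquad
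u=0\quad\text{on }\partial G,
\end{equation}
where $\lambda$ is large, $f\in L_{p}(G)$, and
\begin{equation}\label{1.2}
\sup_{|x-y|\leq1}|b(x)-b(y)|<\infty,\qquad
\inf_{\partial G}\,b\cdot n>-\infty .
\end{equation}
We prove that \eqref{1.1} has a unique solution in $W^{2}_{p}(G)$ if
$1<p\leq2$. For every $p>2$ this is false, even in a half-plane and for a
smooth $b$ with bounded gradient. For Lipschitz $b$ and $p>2$ the gradient
of the solution has $2/p$ derivatives in $L_{p}$, and this number is
optimal. If $b\cdot n$ is also bounded from above, all $p\in(1,\infty)$
are admissible. If the second condition in \eqref{1.2} is omitted, the
result fails for every $p$.

In the whole space the unweighted theory is well developed. The domain of
the Ornstein--Uhlenbeck operator in $L_{p}(\bR^{d})$ was found in
\cite{Me}. Nonlinear drifts are treated by semigroup methods in \cite{CF}
and \cite{PRS}, and drifts dominated by a potential in \cite{MPRS}.
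Krylov \cite{Kr09} proved $W^{2}_{p}$ solvability for all
$p\in(1,\infty)$, with VMO leading coefficients and under an integral
version of the first condition in \eqref{1.2}. Exterior domains are
studied in \cite{GHHW} and \cite{HLR}. There the boundary is compact, so
the drift is bounded near it.

Much less is known when the drift is unbounded on the boundary. Lunardi,
Metafune, and Pallara \cite{LMP} obtained second derivative estimates for
gradient drifts in $L_{2}$ with respect to the symmetrizing measure. The
closest work is that of Fornaro, Metafune, and Priola \cite{FMP}, who
proved gradient estimates in the sup norm under a one-sided condition on
the normal drift, of the same type as in \eqref{1.2}. We know of no
earlier result deciding whether such a condition also yields the
Calder\'on--Zygmund estimate, and this is the question settled here. Our
hypotheses on the coefficients are stronger than those of \cite{Kr09}, so
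we do not generalize that paper.

The role of $b\cdot n$ is as follows. In coordinates that follow a
solution of $\dot x=-b$, the drift becomes bounded, but the boundary moves
outward with speed about $b\cdot n$. Under \eqref{1.2} this motion can be
arbitrarily fast and irregular, so the problem cannot be reduced to one in
a half-space. We use instead the sign of a boundary term in an $L_{2}$
identity. Such arguments are classical in singular perturbation theory
\cite{Ba} and for parabolic equations in expanding domains \cite{Sa}. To
go below $p=2$ we prove a weak type $(1,1)$ estimate by a
Calder\'on--Zygmund decomposition in Lagrangian coordinates. The way the
bad part is handled is adapted from Duong and McIntosh \cite{DM} and
Coulhon and Duong \cite{CD}. (For forms of bounded variation in time, the
range $(1,2]$ appears for the time exponent in \cite{Fa}.) Variable
leading coefficients are frozen by means of cut-off functions carried by
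the drift, and the local estimates are then integrated over all
trajectories. This device comes from \cite{KP}, \cite{Kr09}, and
\cite{Kr10}.

Section \ref{s2} contains the notation and the known facts we rely on, and
Section \ref{s3} the statements. Sections \ref{s4} and \ref{s5} provide
the $L_{2}$ and weak type estimates. The solvability theorems are proved
in Section \ref{s6}, the regularity for $p>2$ in Section \ref{s7}, and the
negative results in Section \ref{s8}.

\section{Setting of the problem}\label{s2}

Fix $K\geq1$ and $\delta\in(0,1]$. We write $D_{i}=\partial/\partial x^{i}$,
$D_{ij}=D_{i}D_{j}$, $B_{r}=\{|x|<r\}$, and sum over repeated indices. The
letter $N$ stands for constants that may change from line to line.

Let $G\subset\bR^{d}$ be open with nonempty boundary, and let
$$
\psi(x)=\dist(x,\bR^{d}\setminus G)-\dist(x,G).
$$

\begin{assumption}\label{a2.1}
In the set $\{|\psi|<1/K\}$ the function $\psi$ is of class $C^{2}$ and
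the operator norm of $D^{2}\psi$ is at most $K$.
\end{assumption}

In that set
\begin{equation}\label{2.1}
\bar x:=x-\psi(x)D\psi(x)\in\partial G,\qquad D\psi(x)=-n(\bar x).
\end{equation}
The usual trace, extension, and interpolation theorems hold in $G$ with
constants depending on $G$ only through $K$.

We consider the operator
$$
Lu=a^{ij}(t,x)D_{ij}u+b^{i}(t,x)D_{i}u .
$$

\begin{assumption}\label{a2.2}
The coefficients are Borel functions on $\bR^{d+1}$, $b$ is locally
bounded, $a^{ij}=a^{ji}$, and
$\delta|\xi|^{2}\leq a^{ij}\xi^{i}\xi^{j}\leq\delta^{-1}|\xi|^{2}$ for all
$\xi\in\bR^{d}$.
\end{assumption}

These two assumptions are in force throughout the paper.

Let $1<p<\infty$, let $\WO^{1}_{p}(G)$ be the closure of
$C_{0}^{\infty}(G)$ in $W^{1}_{p}(G)$, and put
$\WO^{2}_{p}(G)=W^{2}_{p}(G)\cap\WO^{1}_{p}(G)$. Denote by $\cC$ the set
of functions in $C^{2}(\bar G)$ that have compact support and vanish on
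$\partial G$. It is dense in $\WO^{2}_{p}(G)$: one localizes, flattens the
boundary, and mollifies the odd extension.

For $T\in(-\infty,\infty]$ put $G_{T}=(-\infty,T)\times G$. We write
$u\in\cW^{2}_{p}(T)$ if $u\in L_{p}((-\infty,T),\WO^{2}_{p}(G))$ and
$u_{t}$ is in $L_{p}$ on every bounded subset of $G_{T}$. If moreover
$u_{t}\in L_{p}(G_{T})$, we write $u\in\WO^{1,2}_{p}(G_{T})$. Our
parabolic equation is
\begin{equation}\label{2.2}
u_{t}-Lu+\lambda u=f\quad\text{in }G_{T}.
\end{equation}
For bounded drifts the following result is known.

\begin{theorem}\label{t2.1}
There is $\gamma_{0}=\gamma_{0}(d,\delta,K,p)>0$ with the following
property. Suppose that $|b|\leq M$ and that
$|a(t,x)-a(t,y)|\leq\gamma_{0}$ for $|x-y|\leq\rho_{0}$. Then there are
$\lambda_{1}$ and $N$, depending only on $d,\delta,K,p,\rho_{0},M$, such
that for $\lambda\geq\lambda_{1}$ and $f\in L_{p}(G_{T})$ equation
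\eqref{2.2} has a unique solution $u\in\WO^{1,2}_{p}(G_{T})$, and in the
norm of $L_{p}(G_{T})$
$$
\lambda\|u\|+\lambda^{1/2}\|Du\|+\|D^{2}u\|\leq N\|f\|.
$$
\end{theorem}

This is proved by Dong and Kim \cite{DK}, in greater generality, for the
whole space, half-spaces, and bounded domains. The passage from the first
two cases to $G$ is the standard one, by flattening and a partition of
unity with bounded overlap.

If $b$ is Lipschitz in $x$ with constant $K$, we denote by $X_{s,t}(y)$
the solution of $\dot x=-b(t,x)$, $x(s)=y$. For $|t-s|\leq1$,
\begin{equation}\label{2.3}
e^{-K}|y-y'|\leq|X_{s,t}(y)-X_{s,t}(y')|\leq e^{K}|y-y'|,
\end{equation}
so that the Jacobian of $X_{s,t}$ lies between $e^{-dK}$ and $e^{dK}$.

We also use the bounded drifts
\begin{equation}\label{2.4}
b_{m}=b\min(1,m/|b|),\qquad m=1,2,\dots
\end{equation}
Since $b_{m}$ is the projection of $b$ onto a ball,
$|b_{m}(t,x)-b_{m}(t,y)|\leq|b(t,x)-b(t,y)|$. Each of the inequalities
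$b\cdot n\geq-K$ and $b\cdot n\leq K$ passes to $b_{m}$, and on any bounded
set $b_{m}=b$ for large $m$.

\section{Main results}\label{s3}

\begin{assumption}\label{a3.1}
We have $|b(t,x)-b(t,y)|\leq K$ whenever $|x-y|\leq1$.
\end{assumption}

The next assumption involves a number $\gamma>0$ to be chosen later. It
holds with every $\gamma$ if $a$ is uniformly continuous in $x$, uniformly
in $t$.

\begin{assumption}[$\gamma$]\label{a3.2}
There is $\rho_{0}\in(0,1]$ such that $|a(t,x)-a(t,y)|\leq\gamma$ whenever
$|x-y|\leq\rho_{0}$.
\end{assumption}

\begin{assumption}\label{a3.3}
One of the following holds:

(i) $1<p\leq2$ and $b\cdot n\geq-K$ on $\bR\times\partial G$;

(ii) $1<p<\infty$ and $|b\cdot n|\leq K$ on $\bR\times\partial G$.
\end{assumption}

\begin{theorem}\label{t3.1}
There are
$$
\gamma=\gamma(d,\delta,K,p)>0,\quad N=N(d,\delta,K,p),\quad
\lambda_{0}=\lambda_{0}(d,\delta,K,p,\rho_{0})\geq1
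$$
such that under Assumptions \ref{a3.1}--\ref{a3.3}, for any
$T\in(-\infty,\infty]$, $\lambda\geq\lambda_{0}$, and $f\in L_{p}(G_{T})$,
equation \eqref{2.2} has a unique solution $u\in\cW^{2}_{p}(T)$. In the
norm of $L_{p}(G_{T})$,
\begin{equation}\label{3.1}
\lambda\|u\|+\lambda^{1/2}\|Du\|+\|D^{2}u\|
+\|u_{t}-b^{i}D_{i}u\|\leq N\|f\|.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3.2}
Let the assumptions of Theorem \ref{t3.1} hold and let $a$ and $b$ be
independent of $t$. Then for $\lambda\geq\lambda_{0}+1$ and
$f\in L_{p}(G)$ the equation $\lambda u-Lu=f$ has a unique solution
$u\in\WO^{2}_{p}(G)$. In the norm of $L_{p}(G)$,
$$
\lambda\|u\|+\lambda^{1/2}\|Du\|+\|D^{2}u\|+\|b^{i}D_{i}u\|
\leq N(d,\delta,K,p)\|f\|.
$$
\end{theorem}

For instance, case (i) covers $\Delta+x\cdot D$ in domains that are
star-shaped with respect to the origin, and $\Delta-x\cdot D$ in their
complements.

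\begin{remark}
Since the constants do not depend on the size of $b$, the theorems also
say something about bounded domains. Let $b(x)$ be Lipschitz with constant
$K$, let $\varepsilon\in(0,1]$, and let $b\cdot n\geq-K\sqrt{\varepsilon}$
on $\partial G$. After the change of variables $x=\sqrt{\varepsilon}\,x'$,
Theorem \ref{t3.2} gives, for $1<p\leq2$, large $\lambda$, and
$u\in\WO^{2}_{p}(G)$,
$$
\varepsilon\|D^{2}u\|_{L_{p}(G)}+\|b^{i}D_{i}u\|_{L_{p}(G)}
\leq N\|\lambda u-\varepsilon\Delta u-b^{i}D_{i}u\|_{L_{p}(G)},
$$
with $N$ and the threshold for $\lambda$ independent of $\varepsilon$.
\end{remark}

Here is what remains true for $p>2$ under the one-sided condition. For
$h\in\bR^{d}$ put $G^{h}=G\cap(G-h)$.

\begin{theorem}\label{t3.3}
Let $a$ and $b$ be independent of $t$ and Lipschitz with constant $K$, and
let $b\cdot n\geq-K$ on $\partial G$. There are $\lambda_{2}$ and $N$,
depending only on $d,\delta,K$, such that for $2\leq p<\infty$,
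$\lambda\geq\lambda_{2}$, and $f\in L_{p}(G)$ the equation
$\lambda u-Lu=f$ has a unique solution $u\in\WO^{1}_{p}(G)$ that belongs
to $W^{2}_{p}(G\cap B_{r})$ for all $r$. Moreover,
\begin{equation}\label{3.2}
\lambda\|u\|_{L_{p}(G)}+\|Du\|_{L_{p}(G)}
+\sup_{h\neq0}\frac{\|Du(\cdot+h)-Du\|_{L_{p}(G^{h})}}{|h|^{2/p}}
\leq N\|f\|_{L_{p}(G)}.
\end{equation}
\end{theorem}

The last theorem shows that the range of $p$ in Assumption \ref{a3.3}\,(i)
and the exponent in \eqref{3.2} are optimal, and that the lower bound on
$b\cdot n$ cannot be dropped.

\begin{theorem}\label{t3.4}
Let $L=\Delta+b^{i}(x)D_{i}$.

{\rm(i)} Let $G=\{x\in\bR^{2}:x^{2}>0\}$. There is a smooth $b$ with
bounded gradient and with $b\cdot n\geq0$ on $\partial G$ that has the
following property. For any $p>2$ and $\lambda\geq\lambda_{2}$ there is
$f\in L_{p}(G)$ for which the solution from Theorem \ref{t3.3} satisfies
$$
\sup_{0<|h|<1}|h|^{-s}\|Du(\cdot+h)-Du\|_{L_{p}(G^{h})}=\infty
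\quad\text{for all }s>2/p.
$$
In particular, $u\notin W^{2}_{p}(G)$.

{\rm(ii)} Let $b$ be Lipschitz. Suppose there are $x_{m}\in\partial G$
such that $\beta_{m}:=-b(x_{m})\cdot n(x_{m})\to\infty$ and
$|b(x_{m})|=O(\beta_{m})$. Then for no $p\in(1,\infty)$ is there a
constant $N$ such that
\begin{equation}\label{3.3}
\|D^{2}u\|_{L_{p}(G)}\leq N\big(\|Lu\|_{L_{p}(G)}+\|u\|_{L_{p}(G)}\big)
\quad\text{for all }u\in\cC.
\end{equation}
\end{theorem}

\begin{corollary}
Let $G$ be a half-space, $L=\Delta+b^{i}D_{i}$ with $b$ affine in $x$, and
$1<p<\infty$. Then \eqref{3.3} holds if and only if $b\cdot n$ is constant
on $\partial G$.
\end{corollary}

Indeed, if $b\cdot n$ is constant, Theorem \ref{t3.2} applies. Otherwise
$b\cdot n$ tends to $-\infty$ linearly along a ray in $\partial G$, and
Theorem \ref{t3.4}\,(ii) applies.

\begin{remark}
We do not characterize the individual drifts for which \eqref{3.3} holds
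in a general domain. In particular, Theorem \ref{t3.4}\,(ii) says nothing
when the tangential part of $b$ is much larger than the normal part.
\end{remark}

\section{Estimates in $L_{2}$}\label{s4}

In this section and the next one we assume that
\begin{equation}\label{4.1}
\begin{gathered}
a=a(t),\qquad b\text{ is bounded},\qquad
|b(t,x)-b(t,y)|\leq K|x-y|,\\
b\cdot n\geq-K\quad\text{on }\bR\times\partial G .
\end{gathered}
\end{equation}
The constants $N$ depend only on $d,\delta,K$, and on $p$ where it occurs.
They never depend on $\sup|b|$.

\begin{lemma}\label{l4.1}
For any $t$ and $v\in\WO^{2}_{2}(G)$,
$$
\int_{G}Lv\,\Delta v\,dx\geq\frac{\delta}{2}\int_{G}|D^{2}v|^{2}\,dx
-N\int_{G}|Dv|^{2}\,dx .
$$
\end{lemma}

\begin{proof}
By density we may take $v\in\cC$. On $\partial G$ we have $Dv=\phi n$ with
$\phi\in C^{1}(\partial G)$.

The leading part is treated in the classical way (see \cite{LU}). The
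operators $\tau_{jk}=n^{j}D_{k}-n^{k}D_{j}$ are tangential to
$\partial G$, and $\int_{\partial G}\tau_{jk}F\,dS=0$ for compactly
supported $F\in C^{1}(\partial G)$. By the divergence theorem, applied
first to smooth approximations of $v$,
$$
\int_{G}a^{ij}(D_{ij}v\,\Delta v-D_{ik}v\,D_{jk}v)\,dx
=\int_{\partial G}a^{ij}D_{i}v\,\tau_{jk}D_{k}v\,dS .
$$
The last integrand equals
$$
a^{ij}n^{i}\phi\,\tau_{jk}(\phi n^{k})
=\tfrac12a^{ij}n^{i}n^{k}\tau_{jk}(\phi^{2})
+\phi^{2}a^{ij}n^{i}\tau_{jk}n^{k}.
$$
After moving $\tau_{jk}$ from $\phi^{2}$ to $n^{i}n^{k}$, we see that the
boundary integral is at most $N\int_{\partial G}\phi^{2}\,dS$ in absolute
value. Also $a^{ij}D_{ik}v\,D_{jk}v\geq\delta|D^{2}v|^{2}$.

For the drift we use Rellich's identity
\begin{multline*}
\int_{G}b^{i}D_{i}v\,\Delta v\,dx
=\frac12\int_{\partial G}(b\cdot n)\phi^{2}\,dS\\
+\int_{G}\Big(\frac12|Dv|^{2}\dv b-D_{k}b^{i}D_{i}v\,D_{k}v\Big)\,dx .
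\end{multline*}
By \eqref{4.1} its right-hand side is at least
$-K\int_{\partial G}\phi^{2}\,dS-N\int_{G}|Dv|^{2}\,dx$. To finish, apply
the trace inequality
$$
\int_{\partial G}\phi^{2}\,dS\leq N\int_{G}|Dv|(|Dv|+|D^{2}v|)\,dx
$$
and Young's inequality.
\end{proof}

Put $H=\partial_{t}-L$ and $Q=(0,1)\times G$. Functions on $Q$ are
extended by zero outside $Q$. By Theorem \ref{t2.1}, applied to
$e^{-\lambda t}u$, for each $f\in L_{2}(Q)$ there is a unique
$u\in\WO^{1,2}_{2}(G_{1})$ that vanishes for $t\leq0$ and satisfies
$Hu=f$. We denote it by $Rf$. Its values for $t<S$ depend only on the
values of $f$ for $t<S$.

\begin{lemma}\label{l4.2}
For $0<S\leq1$ we have $\|D^{2}Rf\|_{L_{2}(G_{S})}\leq N\|f\|_{L_{2}(G_{S})}$.
\end{lemma}

\begin{proof}
Let $u=Rf$. By Lemma \ref{l4.1}, for almost all $t$,
\begin{align*}
\frac12\frac{d}{dt}\int_{G}|Du|^{2}\,dx&=-\int_{G}(Lu+f)\Delta u\,dx\\
&\leq-\frac{\delta}{4}\int_{G}|D^{2}u|^{2}\,dx
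+N\int_{G}(|Du|^{2}+f^{2})\,dx,
\end{align*}
and Gronwall's inequality applies.
\end{proof}

Write $X_{t}=X_{0,t}$. The next lemma is a local version of the previous
one.

\begin{lemma}\label{l4.3}
Let $0<r\leq1$, $0\leq s<S\leq1$, $y\in\bR^{d}$, and
$$
C=\{(t,x):s<t<S,\ |x-X_{t}(y)|<r\}.
$$
Define $C'$ in the same way with $2r$ in place of $r$. If
$f\in L_{2}(Q)$ vanishes in $C'$ and for $t\leq s$, then $u=Rf$ satisfies
$$
\|D^{2}u\|_{L_{2}(C\cap Q)}\leq Nr^{-2}\|u\|_{L_{2}(C'\cap Q)}.
$$
\end{lemma}

\begin{proof}
Take $\zeta_{0}\in C_{0}^{\infty}(B_{2})$ equal to one in $B_{1}$, and put
$\zeta(t,x)=\zeta_{0}((x-X_{t}(y))/r)$. Then $|D\zeta|\leq Nr^{-1}$,
$|D^{2}\zeta|\leq Nr^{-2}$, and
$$
|\zeta_{t}-b^{i}D_{i}\zeta|
=|(b^{i}(t,X_{t}(y))-b^{i}(t,x))D_{i}\zeta|\leq N.
$$
Note that $u=0$ for $t\leq s$ and $\zeta Hu=0$ for $t<S$. Multiply the
latter equation by $\zeta u$ and integrate over $G_{S}$ to get
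\begin{multline*}
\int_{G_{S}}\zeta^{2}a^{ij}D_{i}u\,D_{j}u
\leq\int_{G_{S}}u^{2}\Big(\zeta(\zeta_{t}-b^{i}D_{i}\zeta)
-\frac12\zeta^{2}\dv b\Big)\\
-2\int_{G_{S}}\zeta u\,a^{ij}D_{i}u\,D_{j}\zeta .
\end{multline*}
Hence $\|\zeta Du\|_{L_{2}(G_{S})}\leq Nr^{-1}\|u\|_{L_{2}(C'\cap Q)}$. It
follows that the norm of
$$
H(\zeta^{2}u)=uH(\zeta^{2})-4\zeta a^{ij}D_{i}\zeta\,D_{j}u
$$
in $L_{2}(G_{S})$ is at most $Nr^{-2}\|u\|_{L_{2}(C'\cap Q)}$. Now apply
Lemma \ref{l4.2} to $\zeta^{2}u$, which equals $u$ in $C$.
\end{proof}

\section{A weak type estimate}\label{s5}

We keep assumption \eqref{4.1}. In this section $f$ is a bounded function
on $Q$ with bounded support, and
$$
F(t,y)=|f(t,X_{t}(y))|.
$$
By \eqref{2.3} the change of variables $(t,y)\mapsto(t,X_{t}(y))$ changes
integrals of nonnegative functions by at most a factor $e^{dK}$. We first
need a Gaussian bound along the flow, for which we give a short direct
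proof.

\begin{lemma}\label{l5.1}
For almost all $(t,y)\in(0,1)\times\bR^{d}$,
$$
|Rf(t,X_{t}(y))|\leq N\int_{0}^{t}\!\int_{\bR^{d}}(t-s)^{-d/2}
\exp\Big(-\frac{|y-y'|^{2}}{N(t-s)}\Big)F(s,y')\,dy'ds .
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For $0\leq s\leq t\leq1$ and $x,z\in\bR^{d}$ set
$$
A=\varepsilon I+2\int_{s}^{t}a(\tau)\,d\tau,\qquad
\kappa=e^{-M(t-s)},\qquad\xi=x-X_{s,t}(z),
$$
$$
q=A^{-1}\xi\cdot\xi,\qquad
\Gamma(t,x;s,z)=e^{M'(t-s)}(2\pi)^{-d/2}(\det A)^{-1/2}e^{-\kappa q/2},
$$
where $M=4K\delta^{-2}$ and $M'=Md\delta^{-2}$. Differentiating in
$(t,x)$ we find
\begin{multline*}
\frac{H\Gamma}{\Gamma}=M'-(1-\kappa)\tr(aA^{-1})
+\kappa(1-\kappa)\,aA^{-1}\xi\cdot A^{-1}\xi\\
+\frac{M}{2}\kappa q
+\kappa A^{-1}\xi\cdot\big(b(t,x)-b(t,X_{s,t}(z))\big).
\end{multline*}
With $\sigma=t-s+\varepsilon$ we have
$\delta\sigma I\leq A\leq2\delta^{-1}\sigma I$. Therefore
$(1-\kappa)\tr(aA^{-1})\leq M'$, and the last term is at most
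$K\kappa|A^{-1}\xi||\xi|\leq M\kappa q/2$ in absolute value. Thus
$H\Gamma\geq0$.

Let $g_{\varepsilon}$ be the centered Gaussian density with covariance
$\varepsilon I$, so that $\Gamma(s,x;s,z)=g_{\varepsilon}(x-z)$. The
function
$$
w(t,x)=\int_{0}^{t}\!\int_{G}\Gamma(t,x;s,z)|f(s,z)|\,dzds
$$
is nonnegative, belongs to $W^{1,2}_{2}((0,1)\times\bR^{d})$, vanishes at
$t=0$, and satisfies $Hw\geq|f|*g_{\varepsilon}$ (convolution in $x$).
Hence $v=\pm R(f*g_{\varepsilon})-w$ satisfies $Hv\leq0$ in $Q$ and is
nonpositive on the parabolic boundary. Multiplying by $v^{+}$, integrating
by parts, and using Gronwall's inequality, we get $v\leq0$. So
$|R(f*g_{\varepsilon})|\leq w$.

Finally, $\Gamma\leq N\sigma^{-d/2}\exp(-|\xi|^{2}/(N\sigma))$. For
$x=X_{t}(y)$ and $z=X_{s}(y')$ we have $|\xi|\geq e^{-K}|y-y'|$. It
remains to let $\varepsilon\downarrow0$, using that
$R(f*g_{\varepsilon})\to Rf$ in $L_{2}(Q)$ and that $F$ is bounded.
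\end{proof}

The following is the key estimate.

\begin{theorem}\label{t5.2}
For any $\alpha>0$,
$$
|\{(t,x)\in Q:|D^{2}Rf(t,x)|>\alpha\}|\leq N\alpha^{-1}\|f\|_{L_{1}(Q)}.
$$
\end{theorem}

\begin{proof}
\emph{Step 1. The decomposition.}
Consider the dyadic parabolic cubes in $(0,1]\times\bR^{d}$, that is, the
sets $(s,s+r^{2}]\times J$, where $r=2^{-k}$, $k\geq0$, $s$ is a multiple
of $r^{2}$, and $J$ is a dyadic cube of side $r$. Let
$P_{i}=(s_{i},s_{i}+r_{i}^{2}]\times J_{i}$, $i\geq1$, be the maximal ones
on which the average of $F$ exceeds $\alpha$. Let $y_{i}$ be the center of
$J_{i}$, and put $m_{i}=\int_{P_{i}}F$. The $P_{i}$ are disjoint,
$F\leq\alpha$ almost everywhere outside their union, and
\begin{equation}\label{5.1}
\alpha\sum_{i}|P_{i}|\leq\sum_{i}m_{i}\leq N\|f\|_{L_{1}},\qquad
m_{i}\leq2^{d+2}\alpha|P_{i}|\quad\text{if }r_{i}<1 .
\end{equation}
Let $f_{i}$ be equal to $f$ on the image of $P_{i}$ under
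$(t,y)\mapsto(t,X_{t}(y))$ and to zero elsewhere. Put
$f_{0}=f-\sum_{i\geq1}f_{i}$. Then
$\|f_{0}\|_{L_{2}}^{2}\leq\alpha\|f\|_{L_{1}}$.

For $i\geq1$ the function $u_{i}=Rf_{i}$ vanishes for $t\leq s_{i}$. Choose
a smooth $\eta_{i}(t)$ with values in $[0,1]$, equal to $1$ for
$t\leq s_{i}+2r_{i}^{2}$ and to $0$ for $t\geq s_{i}+3r_{i}^{2}$, and such
that $|\eta_{i}'|\leq2r_{i}^{-2}$. Put $g_{i}=-\eta_{i}'u_{i}$. Since
$H(\eta_{i}u_{i})=f_{i}-g_{i}$,
\begin{equation}\label{5.2}
u_{i}=\eta_{i}u_{i}+Rg_{i}.
\end{equation}

Suppose that $s_{i}<t<s_{i}+3r_{i}^{2}$ and that either
$t>s_{i}+2r_{i}^{2}$ or $|y-y_{i}|\geq2\sqrt d\,r_{i}$. Then for
$(s,y')\in P_{i}$ with $s<t$ we have $t-s\leq3r_{i}^{2}$, and either
$t-s\geq r_{i}^{2}$ or $|y-y'|\geq r_{i}$. Hence Lemma \ref{l5.1} gives
\begin{equation}\label{5.3}
|u_{i}(t,X_{t}(y))|\leq Nm_{i}r_{i}^{-d}e^{-|y-y_{i}|/r_{i}}.
\end{equation}

\emph{Step 2. The functions $g_{i}$.}
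If $r_{i}=1$, then $g_{i}=0$ in $Q$. Otherwise, by \eqref{5.1} and
\eqref{5.3},
$$
|g_{i}(t,X_{t}(y))|\leq N\alpha\,e^{-|y-y_{i}|/r_{i}}
I_{(s_{i},s_{i}+3r_{i}^{2})}(t).
$$
Let $\phi\geq0$ be in $L_{2}(\bR^{d+1})$ and let $\mathbb{M}\phi$ be its
parabolic maximal function. Splitting the domain of integration in $y$
into dyadic annuli centered at $y_{i}$, we obtain
$$
\iint|g_{i}(t,X_{t}(y))|\phi(t,y)\,dydt
\leq N\alpha|P_{i}|\inf_{P_{i}}\mathbb{M}\phi
\leq N\alpha\int_{P_{i}}\mathbb{M}\phi .
$$
Sum over $i$ and use the boundedness of $\mathbb{M}$ in $L_{2}$. By
duality and \eqref{5.1},
$$
\Big\|\sum_{i}|g_{i}|\Big\|_{L_{2}}^{2}\leq N\alpha^{2}\sum_{i}|P_{i}|
\leq N\alpha\|f\|_{L_{1}}.
$$
So by Lemma \ref{l4.2} the function $v=R(f_{0}+\sum_{i}g_{i})$ satisfies
\begin{equation}\label{5.4}
\|D^{2}v\|_{L_{2}(Q)}^{2}\leq N\alpha\|f\|_{L_{1}}.
\end{equation}

\emph{Step 3. The functions $\eta_{i}u_{i}$.}
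Put $N_{0}=2\sqrt d+2e^{K}+1$ and $S_{i}=\min(1,s_{i}+3r_{i}^{2})$, and let
$$
E_{i}=\{(t,X_{t}(y)):s_{i}<t<S_{i},\ |y-y_{i}|\leq N_{0}r_{i}\}.
$$
Then $|E_{i}|\leq N|P_{i}|$. Let $Y_{i}$ be the set of points $y$ of the
lattice $y_{i}+e^{-K}d^{-1/2}r_{i}\mathbb{Z}^{d}$ for which
$|y-y_{i}|\geq(N_{0}-1)r_{i}$. For $y\in Y_{i}$ let $C(y)$ and $C'(y)$ be
the sets from Lemma \ref{l4.3} with $r=r_{i}$, $s=s_{i}$, and $S=S_{i}$.

By \eqref{2.3} the sets $C(y)$ cover the complement of $E_{i}$ in
$(s_{i},S_{i})\times\bR^{d}$. Also, if $(t,X_{t}(y'))\in C'(y)$, then
$|y'-y|<2e^{K}r_{i}$, and so $|y'-y_{i}|\geq2\sqrt d\,r_{i}$. Thus
$f_{i}=0$ in $C'(y)$ and \eqref{5.3} is valid there. By H\"older's
inequality and Lemma \ref{l4.3},
$$
\int_{C(y)\cap Q}|D^{2}u_{i}|
\leq Nr_{i}^{-2}|C'(y)|\,\|u_{i}\|_{L_{\infty}(C'(y))}
\leq Nm_{i}e^{-|y-y_{i}|/r_{i}}.
$$
Summation over $y\in Y_{i}$ yields
\begin{equation}\label{5.5}
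\int_{Q\setminus E_{i}}\eta_{i}|D^{2}u_{i}|\leq Nm_{i}.
\end{equation}

\emph{Step 4. Conclusion.}
The series $\sum f_{i}$ and $\sum g_{i}$ converge in $L_{2}(Q)$. Hence, by
\eqref{5.2} and Lemma \ref{l4.2},
$$
|D^{2}Rf|\leq|D^{2}v|+\sum_{i}\eta_{i}|D^{2}u_{i}|
$$
almost everywhere in $Q$. By \eqref{5.4}, \eqref{5.5}, and Chebyshev's
inequality, the measure to be estimated is at most
$$
\sum_{i}|E_{i}|+N\alpha^{-1}\|f\|_{L_{1}}+N\alpha^{-1}\sum_{i}m_{i}.
$$
Now \eqref{5.1} finishes the proof.
\end{proof}

\begin{corollary}\label{c5.3}
Let $1<p\leq2$ and $0<S\leq1$. If $u\in\WO^{1,2}_{p}(G_{S})$ vanishes for
$t\leq0$, then $\|D^{2}u\|_{L_{p}(G_{S})}\leq N\|Hu\|_{L_{p}(G_{S})}$.
\end{corollary}

\begin{proof}
Since $b$ is bounded, by density it suffices to consider finite sums of
functions $\eta(t)v(x)$, where $v\in\cC$ and $\eta$ is smooth and vanishes
for $t\leq0$. For such $u$ the function $f=I_{t<S}Hu$ is bounded and has
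bounded support, and $u=Rf$ in $G_{S}$. The estimate follows from Lemma
\ref{l4.2}, Theorem \ref{t5.2}, and the Marcinkiewicz interpolation
theorem.
\end{proof}

\section{Proof of Theorems \ref{t3.1} and \ref{t3.2}}\label{s6}

In this section $\|\cdot\|$ is the norm in $L_{p}(G_{T})$, or in the
corresponding space after a change of variables. Unless stated otherwise,
constants depend only on $d,\delta,K,p$. When $b$ is Lipschitz in $x$, put
$$
C_{\rho}(s,y)=\{(t,x):s<t<s+\rho^{2},\ |x-X_{s,t}(y)|<\rho\}.
$$

\begin{lemma}\label{l6.1}
Let $a=a(t)$, let $b$ be Lipschitz in $x$ with constant $K$, and let
Assumption \ref{a3.3} hold. There are $\rho_{1}\in(0,1]$, $\lambda'$, and
$N$ such that
\begin{equation}\label{6.1}
\lambda\|u\|+\|D^{2}u\|\leq N\|u_{t}-Lu+\lambda u\|
\end{equation}
whenever $\lambda\geq\lambda'$ and $u\in\WO^{1,2}_{p}(G_{T})$ vanishes
outside a compact subset of some $C_{\rho_{1}}(s,y)$.
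\end{lemma}

\begin{proof}
We may assume that $s=0<T$. Put $f=u_{t}-Lu+\lambda u$.

\emph{Case} (i). Take $\rho_{1}=1$. Replacing $b$ with $b_{m}$ from
\eqref{2.4} for large $m$ does not change $f$, so we may assume
\eqref{4.1}. Multiply the equation by $|u|^{p-2}u$ (regularized near $u=0$
if $p<2$) and integrate by parts. The terms coming from $u_{t}$ and
$-a^{ij}D_{ij}u$ are nonnegative, and $|\dv b|\leq dK$. Thus
$(\lambda-dK)\|u\|\leq\|f\|$. For $\lambda\geq2dK$ we get
$\lambda\|u\|\leq2\|f\|$ and $\|Hu\|\leq3\|f\|$, and \eqref{6.1} follows
from Corollary \ref{c5.3}.

\emph{Case} (ii). Let $\rho=\rho_{1}\leq1/(20K)$ be a number to be chosen,
and put
$$
\xi_{t}=X_{0,t}(y),\qquad U(t,z)=u(t,z+\xi_{t}),\qquad
\Psi(t,z)=\psi(z+\xi_{t}).
$$
Then $U$ is supported in $(0,\rho^{2})\times B_{\rho}$, and in
$\{\Psi>0\}$
\begin{equation}\label{6.2}
|U_{t}-a^{ij}D_{ij}U+\lambda U|\leq|f(t,z+\xi_{t})|+K|DU|.
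\end{equation}
If $\Psi$ has no zeros in $(0,\rho^{2})\times B_{\rho}$, then either $u=0$
or $U$ can be extended by zero to $\bR^{d}$. In the latter case
\eqref{6.1} follows, for large $\lambda$, from \eqref{6.2} and Theorem
\ref{t2.1} with zero drift in a half-space containing $\bar B_{\rho}$.

Suppose now that $\Psi(t_{0},z_{0})=0$ at a point of that cylinder. Let
$|z|\leq3\rho$ and $x=z+\xi_{t}$. As long as $|\Psi(t,z)|<1/K$, formula
\eqref{2.1} gives $\Psi_{t}=n(\bar x)\cdot b(t,\xi_{t})$. Since
$|\bar x-\xi_{t}|\leq|\Psi|+|z|$ and
$|n(\bar x)\cdot b(t,\bar x)|\leq K$, we obtain $|\Psi_{t}|\leq3K$. At
time $t_{0}$ we have $|\Psi|\leq4\rho$, and $4\rho+3K\rho^{2}<1/K$.
Therefore, in the whole of $(0,\rho^{2})\times B_{3\rho}$,
$$
|\Psi|<1/K,\qquad|\Psi_{t}|\leq3K,\qquad|D^{2}\Psi\,e|\leq K
\quad\text{for }|e|=1.
$$
Taylor's formula with step $\rho$ now shows that
$|D\Psi(t,z)-D\Psi(t_{0},z)|\leq7K\rho$ for $z\in B_{2\rho}$. Hence
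$$
|D\Psi(t,z)-D\Psi(t_{0},z_{0})|\leq10K\rho\leq1/2
\quad\text{in }(0,\rho^{2})\times B_{2\rho}.
$$

Rotate the axes so that $D\Psi(t_{0},z_{0})$ is the last basis vector, and
put $\Phi(t,z)=(z^{1},\dots,z^{d-1},\Psi(t,z))$. For each $t$ this is a
$C^{2}$ diffeomorphism of $B_{2\rho}$ onto its image, and
$$
|D\Phi-I|\leq N\rho,\qquad|D^{2}\Phi|+|\Phi_{t}|\leq N.
$$
Define $V$ by $V(t,\Phi(t,z))=U(t,z)$ and extend it by zero to the
half-space where the last coordinate is positive. Then $V$ is of class
$\WO^{1,2}_{p}$ there, and by \eqref{6.2}
$$
\|V_{t}-a^{ij}D_{ij}V+\lambda V\|
\leq N\|f\|+N\rho\|D^{2}V\|+N\|DV\|.
$$
Apply Theorem \ref{t2.1} in the half-space with zero drift. The last two
terms are absorbed if $\rho$ is small and $\lambda$ is large. Returning to
$u$, we get \eqref{6.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
\emph{Step 1. The a priori estimate.}
Let $u\in\cW^{2}_{p}(T)$ solve \eqref{2.2}. The last term on the left in
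\eqref{3.1} is estimated through the equation, so only the first three
need attention.

Let $\bar b$ be the convolution of $b$ in $x$ with a smooth probability
density supported in $B_{1}$. By Assumption \ref{a3.1}, $|b-\bar b|\leq K$
and $|D\bar b|\leq N(d)K$. Thus $\bar b$ satisfies Assumption \ref{a3.3}
with $2K$ in place of $K$. The term $(b^{i}-\bar b^{i})D_{i}u$ can be
added to $f$ and then absorbed by $\lambda^{1/2}\|Du\|$. So, after
increasing $K$, we may assume that $b$ is Lipschitz in $x$ with constant
$K$.

The localization below follows \cite{Kr09} and \cite{Kr10}. Put
$\rho=\min(\rho_{0},\rho_{1})$ and take a nonnegative
$\zeta\in C_{0}^{\infty}((0,\rho^{2})\times B_{\rho})$ with
$\iint\zeta^{p}=1$. For $(s,y)\in\bR^{d+1}$ set
$$
\zeta_{s,y}(t,x)=\zeta(t-s,x-X_{s,t}(y)),\qquad
a_{s,y}(t)=a(t,X_{s,t}(y)),
$$
and let $\chi_{s,y}$ be the indicator of $C_{\rho}(s,y)$. Denote by
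$N^{*}$ constants that may also depend on $\rho_{0}$. Since $b$ is
Lipschitz,
$$
|(\partial_{t}-b^{i}D_{i})\zeta_{s,y}|+|D\zeta_{s,y}|+|D^{2}\zeta_{s,y}|
\leq N^{*}\chi_{s,y}.
$$
Together with Assumption \ref{a3.2} this gives
\begin{multline*}
|(\partial_{t}-a_{s,y}^{ij}D_{ij}-b^{i}D_{i}+\lambda)(\zeta_{s,y}u)|\\
\leq\zeta_{s,y}|f|+N\gamma\zeta_{s,y}|D^{2}u|
+N^{*}\chi_{s,y}(|u|+|Du|).
\end{multline*}
Apply Lemma \ref{l6.1} to $\zeta_{s,y}u$. If $\gamma=\gamma(d,\delta,K,p)$
is small, the term containing $\gamma$ is absorbed, and
$$
\lambda^{p}\|\zeta_{s,y}u\|^{p}+\|\zeta_{s,y}D^{2}u\|^{p}
\leq N\|\zeta_{s,y}f\|^{p}+N^{*}\|\chi_{s,y}(|u|+|Du|)\|^{p}.
$$
By \eqref{2.3}, for each $(t,x)$,
$$
e^{-dK}\leq\iint\zeta_{s,y}^{p}(t,x)\,dyds\leq e^{dK},\qquad
\iint\chi_{s,y}(t,x)\,dyds\leq N.
$$
Hence integration with respect to $(s,y)$ yields
$$
\lambda\|u\|+\|D^{2}u\|\leq N\|f\|+N^{*}(\|u\|+\|Du\|).
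$$
Since $\|Du\|^{2}\leq N\|u\|(\|u\|+\|D^{2}u\|)$, we arrive at \eqref{3.1}
for $\lambda\geq\lambda_{0}(d,\delta,K,p,\rho_{0})$. Uniqueness follows.

\emph{Step 2. Existence.}
We also require $\gamma\leq\gamma_{0}$. The drifts $b_{m}$ from
\eqref{2.4} satisfy our assumptions with the same $K$. By Theorem
\ref{t2.1}, the equation with $b_{m}$ in place of $b$ is solvable in
$\WO^{1,2}_{p}(G_{T})$ for large $\lambda$. By Step 1 and the method of
continuity in $\lambda$, it is solvable for all $\lambda\geq\lambda_{0}$.
The solutions $u_{m}$ are bounded in $L_{p}((-\infty,T),\WO^{2}_{p}(G))$,
so a subsequence converges weakly to some $u$. On each bounded set
$b_{m}=b$ for large $m$, and $b$ is bounded there. Thus $\partial_{t}u_{m}$
is bounded in $L_{p}$ on bounded sets, $u\in\cW^{2}_{p}(T)$, and $u$
satisfies \eqref{2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}]
We argue as in \cite{Kr09}. A function $u\in\WO^{2}_{p}(G)$ solves
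$\lambda u-Lu=f$ if and only if $v=e^{t}u$ solves
$v_{t}-Lv+(\lambda-1)v=e^{t}f$ in $G_{0}$. This gives the estimate and
uniqueness. Conversely, let $v\in\cW^{2}_{p}(0)$ be the solution of the
latter equation. For $s\geq0$ the function $e^{s}v(t-s,x)$ is also a
solution, so it equals $v$. Hence $e^{-t}v$ is independent of $t$, which
proves existence.
\end{proof}

\section{Proof of Theorem \ref{t3.3}}\label{s7}

Here constants depend only on $d,\delta,K$. Since $a$ is Lipschitz,
Theorem \ref{t3.2} applies with $p=2$ and $\rho_{0}=\rho_{0}(d,\delta,K)$.
We take $\lambda_{2}\geq\lambda_{0}+1$.

The second endpoint for interpolation is a gradient bound of the kind
proved in \cite{FMP}. We derive the version we need from a barrier and the
doubling argument of Ishii and Lions \cite{IL}.

\begin{lemma}\label{l7.1}
Let $b$ be bounded, $f\in C_{0}^{\infty}(G)$, and $|f|\leq1$. Then the
solution $u\in\WO^{2}_{2}(G)$ of $\lambda u-Lu=f$ satisfies
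$\lambda|u|\leq1$ and $|Du|\leq N$.
\end{lemma}

\begin{proof}
By the local $L_{q}$ and Schauder estimates \cite[Chapters 6 and 9]{GT},
applied in balls of a fixed radius, $u\in C^{2}(G)\cap C^{1}(\bar G)$ and
$u(x)\to0$ as $|x|\to\infty$. The maximum principle gives
$|u|\leq1/\lambda\leq1$.

For $0<\psi(x)<1/K$ we have by \eqref{2.1}
$$
b(x)\cdot D\psi(x)=-b(x)\cdot n(\bar x)\leq K+1,
$$
so that $L\psi\leq N_{1}$ there. Put $M=(N_{1}+1)/\delta$ and
$w=A_{1}(1-e^{-M\psi})$. Then $Lw\leq-A_{1}Me^{-M\psi}$. Choose $A_{1}$ so
large that $Lw\leq-1$ for $0<\psi<1/(2K)$ and $w\geq1$ for $\psi=1/(2K)$.
By the maximum principle $|u|\leq w$ in this strip. Consequently,
$|u|\leq N_{2}\psi$ in $G$.

Extend $u$ by zero and put $\varphi(r)=A(r-r^{2})$. We claim that
\begin{equation}\label{7.1}
u(x)-u(y)\leq\varphi(|x-y|)\quad\text{for }|x-y|\leq r_{0},
\end{equation}
where $r_{0}\leq1/4$ is chosen below and $A$ is so large that
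$$
\varphi(r_{0})\geq2,\qquad A\geq2N_{2},\qquad A\geq1/\delta.
$$
If \eqref{7.1} fails, the difference of its two sides attains a positive
maximum at some $(x,y)$. By the choice of $A$, both points are in $G$ and
$0<r:=|x-y|<r_{0}$. With $e=(x-y)/r$ we have $Du(x)=Du(y)=\varphi'(r)e$,
and for all $\xi,\eta\in\bR^{d}$
$$
D^{2}u(x)\xi\cdot\xi-D^{2}u(y)\eta\cdot\eta
\leq-2A\big(e\cdot(\xi-\eta)\big)^{2}+Ar^{-1}|(\xi-\eta)^{\perp}|^{2},
$$
where $\perp$ denotes the component orthogonal to $e$.

Let $e_{1}=e,e_{2},\dots,e_{d}$ be an orthonormal basis. The pairs
$(\xi,\eta)=(e_{1},-e_{1})$ and $(e_{k},e_{k})$, $k\geq2$, give
$\Delta u(x)-\Delta u(y)\leq-8A$. Write $a=(\delta/2)I+\sigma^{2}$, where
$\sigma$ is positive definite and Lipschitz with constant $N$. The pairs
$(\sigma(x)e_{k},\sigma(y)e_{k})$ give
$$
\tr(\sigma^{2}D^{2}u)(x)-\tr(\sigma^{2}D^{2}u)(y)\leq NAr.
$$
The drift contributes at most $KAr$. Hence
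$$
0<\lambda(u(x)-u(y))\leq Lu(x)-Lu(y)+2\leq-4\delta A+N_{3}Ar+2.
$$
This is impossible if $r_{0}=\min(1/4,\delta/N_{3})$. So \eqref{7.1} holds
and $|Du|\leq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.3}]
First let $b$ be bounded. Consider the linear maps taking $f$ to
$$
\lambda u,\qquad Du,\qquad(Du(\cdot+h)-Du)I_{G^{h}}.
$$
By Theorem \ref{t3.2} and the extension theorem, their norms in $L_{2}$
are at most $N$, $N$, and $N|h|$. By Lemma \ref{l7.1} and approximation in
$L_{2}$, their $L_{\infty}$ norms on bounded functions with bounded
support are at most $N$. The Riesz--Thorin theorem now gives \eqref{3.2}
for such $f$.

In the general case take $f_{m}\in C_{0}^{\infty}(G)$ converging to $f$ in
$L_{p}(G)$, and let $u_{m}$ be the solution corresponding to $b_{m}$ and
$f_{m}$. The $u_{m}$ satisfy \eqref{3.2} and are bounded in
$\WO^{1}_{p}(G)$. By the local estimates \cite[Theorems 9.11 and 9.13]{GT}
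they are bounded in $W^{2}_{p}(G\cap B_{r})$ for every $r$. Any weak limit
point is a solution satisfying \eqref{3.2}.

To prove uniqueness, let $u$ be a solution with $f=0$. Take
$\chi\in C_{0}^{\infty}(B_{2})$ with $0\leq\chi\leq1$ and $\chi=1$ in
$B_{1}$, and put $\chi_{r}(x)=\chi(x/r)$, $r\geq1$. Multiply the equation
by $\chi_{r}|u|^{p-2}u$ and integrate by parts. The term containing $Da$
is absorbed by ellipticity and Young's inequality, and we get
\begin{multline*}
\lambda\int_{G}\chi_{r}|u|^{p}\,dx\leq N_{4}\int_{G}\chi_{r}|u|^{p}\,dx
+\frac{N}{r}\int_{G}|u|^{p-1}|Du|\,dx\\
+\int_{G\setminus B_{r}}|b||D\chi_{r}||u|^{p}\,dx .
\end{multline*}
Since $b$ grows at most linearly, $|b||D\chi_{r}|$ is bounded uniformly in
$r$. Letting $r\to\infty$, we see that $u=0$ provided that
$\lambda_{2}>N_{4}$.
\end{proof}

\section{Proof of Theorem \ref{t3.4}}\label{s8}

We start with a one-dimensional parabolic example, in which the boundary
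recedes by many small and quick steps.

\begin{lemma}\label{l8.1}
For each integer $m\geq12$ there are a nonnegative
$V\in C_{0}^{\infty}(0,1)$ and a function
$w\in C^{\infty}(\bR\times[0,\infty))$ with compact support in
$(0,1)\times[0,2)$ such that $w(t,0)=0$ and
\begin{equation}\label{8.1}
|w|+|w_{t}-w_{xx}+V(t)w_{x}|\leq N,
\end{equation}
where $N$ is an absolute constant. Moreover, for each $p\geq1$ there is
$y\in(0,6/m)$ such that
\begin{equation}\label{8.2}
\int_{0}^{1}\!\int_{0}^{\infty}|w_{x}(t,x+y)-w_{x}(t,x)|^{p}\,dxdt
\geq cm^{-2},
\end{equation}
where $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $\ell=1/m$, $\varepsilon=1/288$, and $t_{k}=k\ell$. Take a smooth
nondecreasing function $\theta$ on $[0,1]$ such that $\theta=0$ on
$[0,t_{1}]$ and $\theta=k\ell$ on $[t_{k}+\varepsilon\ell^{2},t_{k+1}]$ for
$k=1,\dots,m-1$. Then $0\leq t-\theta(t)\leq2\ell$. Set $V=\theta'$.

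The function $W(t,z)=e^{z+t}-1$ satisfies $W_{t}=W_{zz}$. Let $U$ solve
the same equation in $\{0<t<1,\ -\theta(t)<z<1\}$, with $U=0$ for
$z=-\theta(t)$ and with $U=W$ for $t=0$ and for $z=1$. It is smooth up to
the lateral boundary for $t>0$. On the left boundary
$0\leq W\leq e^{2\ell}-1\leq3\ell$. By the maximum principle,
\begin{equation}\label{8.3}
\max(0,W-3\ell)\leq U\leq W.
\end{equation}
Fix $\eta\in C_{0}^{\infty}(0,1)$ equal to one on $[1/4,3/4]$, and a smooth
$\zeta(z)$ equal to one for $z\leq1/3$ and to zero for $z\geq2/3$. Put
$$
w(t,x)=\eta(t)\zeta(z)U(t,z),\qquad z=x-\theta(t).
$$
Then $w_{t}-w_{xx}+Vw_{x}=\eta'\zeta U-\eta(2\zeta'U_{z}+\zeta''U)$. So
\eqref{8.1} follows from \eqref{8.3} and the interior gradient estimate
for the heat equation.

Let $k$ be such that
$J_{k}:=(t_{k}+\varepsilon\ell^{2},t_{k}+2\varepsilon\ell^{2})$ is
contained in $[1/4,3/4]$. There are at least $m/4$ such $k$. Put
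$z_{k}=-\theta(t_{k})=-(k-1)\ell$. For $t\geq t_{k}$ we have
\begin{equation}\label{8.4}
U(t,z)\leq3\ell\exp\big(12\ell^{-1}(z-z_{k})+144\ell^{-2}(t-t_{k})\big).
\end{equation}
Indeed, the right-hand side is a positive solution of the heat equation.
It exceeds $W$ for $z=1$. It also exceeds $W$ for $t=t_{k}$ and
$z=z_{k}+\ell\sigma$, $\sigma\geq0$, because
$e^{\ell(1+\sigma)}-1\leq3\ell e^{12\sigma}$.

For $t\in J_{k}$ we have $z=x+z_{k}-\ell$, and $w=U$ for
$0\leq x\leq6\ell$. By \eqref{8.4} and \eqref{8.3},
$$
w(t,\ell/2)\leq3e^{-5}\ell<\ell/16,\qquad w(t,6\ell)\geq3\ell.
$$
Since $w(t,0)=0$, the average of $w_{x}(t,\cdot)$ over $(0,\ell/2)$ is less
than $1/8$, while its average over $(0,6\ell)$ is at least $1/2$. By
Jensen's inequality,
\begin{multline*}
3\ell^{2}(3/8)^{p}
\leq\int_{0}^{\ell/2}\!\int_{0}^{6\ell}|w_{x}(t,x')-w_{x}(t,x)|^{p}\,dx'dx\\
\leq2\int_{0}^{6\ell}\!\int_{0}^{\infty}|w_{x}(t,x+y)-w_{x}(t,x)|^{p}\,dxdy .
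\end{multline*}
Integrate this over the union of the $J_{k}$, whose measure is at least
$\varepsilon\ell/4$. We find that the average of the left-hand side of
\eqref{8.2} over $y\in(0,6\ell)$ is at least $c\ell^{2}$.
\end{proof}

\begin{proof}[Proof of assertion {\rm(i)}]
Denote the objects from Lemma \ref{l8.1} by $V_{m}$, $w_{m}$, and $y_{m}$.
Choose $A_{m}\geq1$ so large that $|V_{m}'|\leq A_{m}$ and
$|\partial_{t}^{2}w_{m}|\leq A_{m}^{2}$. Take disjoint intervals
$I_{m}=[s_{m},s_{m}+A_{m}]$ tending to infinity, so far apart that there
is a smooth function $b^{1}(x^{1})$ with $|(b^{1})'|\leq1$ and
$b^{1}=-A_{m}$ on $I_{m}$. Put
$$
b^{2}(x^{1})=-\sum_{m}V_{m}\Big(\frac{x^{1}-s_{m}}{A_{m}}\Big),\qquad
u_{m}(x)=w_{m}\Big(\frac{x^{1}-s_{m}}{A_{m}},x^{2}\Big).
$$
Then $b=(b^{1},b^{2})$ is smooth, has bounded gradient, and
$b\cdot n=-b^{2}\geq0$. Also $u_{m}\in\cC$ and
$$
Lu_{m}=A_{m}^{-2}\partial_{t}^{2}w_{m}
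-(\partial_{t}w_{m}-\partial_{x}^{2}w_{m}+V_{m}\partial_{x}w_{m}).
$$
By \eqref{8.1}, $f_{m}=\lambda u_{m}-Lu_{m}$ satisfies
$\|f_{m}\|_{L_{p}(G)}^{p}\leq N(\lambda,p)A_{m}$. By \eqref{8.2}, with
$h_{m}=(0,y_{m})$,
$$
\|Du_{m}(\cdot+h_{m})-Du_{m}\|_{L_{p}(G)}^{p}\geq cA_{m}m^{-2}.
$$
By the uniqueness in Theorem \ref{t3.3}, $u_{m}$ is the solution
corresponding to $f_{m}$. Hence the norms of the bounded operators
$$
f\mapsto m^{2/p}(\ln m)\big(Du(\cdot+h_{m})-Du\big)
$$
in $L_{p}(G)$ tend to infinity. By the Banach--Steinhaus theorem their
values at some $f$ are unbounded. Since $|h_{m}|<6/m$, this $f$ has the
required property for every $s>2/p$. The case $s=1$ shows that
$u\notin W^{2}_{p}(G)$.
\end{proof}

\begin{proof}[Proof of assertion {\rm(ii)}]
Here $N$ and $c$ are positive constants independent of $m$, and $m$ is
large. Put $\beta=\beta_{m}$ and $r=\beta^{-1/2}$. Take
$\chi_{0}\in C_{0}^{\infty}(B_{1})$ equal to one in $B_{1/2}$, and set
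$$
\chi(x)=\chi_{0}((x-x_{m})/r),\qquad w=1-e^{-\beta\psi},\qquad u=\chi w.
$$
Then $u\in\cC$. Since $b\cdot D\psi=\beta$ at $x_{m}$ and
$|b(x_{m})|\leq N\beta$, we have $|b\cdot D\psi-\beta|\leq N\beta r$ on the
support of $\chi$. There, in $G$,
$$
|Lw|=\beta e^{-\beta\psi}|\Delta\psi+b\cdot D\psi-\beta|\leq N\beta^{3/2},
\qquad|Dw||D\chi|+|L\chi|\leq N\beta^{3/2}.
$$
Therefore
$$
\|Lu\|_{L_{p}(G)}^{p}+\|u\|_{L_{p}(G)}^{p}\leq N\beta^{3p/2}r^{d}.
$$
On the other hand, $D^{2}\psi\,D\psi=0$ implies that
$|D^{2}u|\geq\beta^{2}e^{-\beta\psi}$ in $G$ for $|x-x_{m}|<r/2$. The part
of this set where $\psi<1/\beta$ has measure at least $cr^{d-1}/\beta$.
Hence
$$
\|D^{2}u\|_{L_{p}(G)}^{p}\geq c\beta^{2p-1}r^{d-1}.
$$
The ratio of the two bounds is a constant times $\beta^{(p-1)/2}$, which
tends to infinity. So \eqref{3.3} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. Bardos, \emph{Probl\`emes aux limites pour les \'equations
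aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels;
th\'eor\`emes d'approximation; application \`a l'\'equation de transport},
Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 185--233.

\bibitem{CD} T. Coulhon and X.T. Duong, \emph{Riesz transforms for
$1\leq p\leq2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{CF} G. Cupini and S. Fornaro, \emph{Maximal regularity in
$L^{p}(\bR^{N})$ for a class of elliptic operators with unbounded
coefficients}, Differential Integral Equations 17 (2004), 259--296.

\bibitem{DK} H. Dong and D. Kim, \emph{On the $L_{p}$-solvability of higher
order parabolic and elliptic systems with BMO coefficients}, Arch. Ration.
Mech. Anal. 199 (2011), 889--941.

\bibitem{DM} X.T. Duong and A. McIntosh, \emph{Singular integral operators
with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15
(1999), 233--265.

\bibitem{Fa} S. Fackler, \emph{Non-autonomous maximal regularity for forms
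given by elliptic operators of bounded variation}, arXiv:1609.08823.

\bibitem{FMP} S. Fornaro, G. Metafune, and E. Priola, \emph{Gradient
estimates for Dirichlet parabolic problems in unbounded domains},
J. Differential Equations 205 (2004), 329--353.

\bibitem{GHHW} M. Geissert, H. Heck, M. Hieber, and I. Wood, \emph{The
Ornstein--Uhlenbeck semigroup in exterior domains}, Arch. Math. (Basel) 85
(2005), 554--562.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HLR} M. Hieber, L. Lorenzi, and A. Rhandi, \emph{Second-order
parabolic equations with unbounded coefficients in exterior domains},
Differential Integral Equations 20 (2007), 1253--1284.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

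\bibitem{Kr09} N.V. Krylov, \emph{On linear elliptic and parabolic
equations with growing drift in Sobolev spaces without weights}, J. Math.
Sci. 159 (2009), 75--90.

\bibitem{Kr10} N.V. Krylov, \emph{On divergence form SPDEs with growing
coefficients in $W^{1}_{2}$ spaces without weights}, SIAM J. Math. Anal. 42
(2010), 609--633.

\bibitem{KP} N.V. Krylov and E. Priola, \emph{Elliptic and parabolic
second-order PDEs with growing coefficients}, Comm. Partial Differential
Equations 35 (2010), 1--22.

\bibitem{LU} O.A. Ladyzhenskaya and N.N. Ural'tseva, \emph{Linear and
quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{LMP} A. Lunardi, G. Metafune, and D. Pallara, \emph{Dirichlet
boundary conditions for elliptic operators with unbounded drift}, Proc.
Amer. Math. Soc. 133 (2005), 2625--2635; erratum, ibid. 134 (2006),
2479--2480.

\bibitem{Me} G. Metafune, \emph{$L^{p}$-spectrum of Ornstein--Uhlenbeck
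operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 97--124.

\bibitem{MPRS} G. Metafune, J. Pr\"uss, A. Rhandi, and R. Schnaubelt,
\emph{$L^{p}$-regularity for elliptic operators with unbounded
coefficients}, Adv. Differential Equations 10 (2005), 1131--1164.

\bibitem{PRS} J. Pr\"uss, A. Rhandi, and R. Schnaubelt, \emph{The domain of
elliptic operators on $L^{p}(\bR^{d})$ with unbounded drift coefficients},
Houston J. Math. 32 (2006), 563--576.

\bibitem{Sa} G. Savar\'e, \emph{Parabolic problems with mixed variable
lateral conditions: an abstract approach}, J. Math. Pures Appl. (9) 76
(1997), 321--351.

\end{thebibliography}

\end{document}
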